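\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\title{Note on Long Paths and Path Decompositions in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knierim, Larcher and Martinsson decomposed every $n$-vertex Eulerian digraph of average degree $d$ into at most $n(\log d+1)$ paths. We show that $n+o(n)$ paths suffice when the minimum degree is linear in $n$, which is asymptotically best possible. Our main tool is a decomposition theorem for arbitrary multidigraphs in which the logarithmic loss is additive. It also extends the sharp bound on long paths in Eulerian digraphs to all strongly connected digraphs, with a harmonic mean of the out-degrees in place of $d$. Moreover, every vertex ends a path of half this length, and the factor $1/2$ is optimal in this generality.
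\end{abstract}

\section{Introduction}

By a theorem of Erd\H{o}s and Gallai~\cite{EG59}, the length of a longest path in a graph is at least the average degree. A digraph can be dense and have no path of length two, so a directed version has to take the balance of the degrees into account. Bollob\'as and Scott~\cite{BS96} conjectured that an Eulerian digraph\footnote{Digraphs have no loops or parallel edges, but may have opposite edges. Multidigraphs may also have parallel edges. Eulerian means that $d^+(v)=d^-(v)$ for all $v$, and degree means out-degree. Paths and cycles are directed, and logarithms are natural.} of average degree $d$ has a path of length $\Omega(d)$. After polynomial bounds of Huang, Ma, Shapira, Sudakov and Yuster~\cite{HMSSY13} and of Janzer, Sudakov and Tomon~\cite{JST21}, Knierim, Larcher and Martinsson~\cite{KLM21} reached $d/(\log d+1)$. The optimal bound $d$ appears in recent papers of Mubayi and Verstra\"ete~\cite{MV26} and of Riordan and Scott~\cite{RS26}, which treat all oriented trees. Bai and Wu~\cite{BW26} then found cycles of length $cd$ for a small constant $c>0$. In the connected case this gives paths of length $\Omega(d)$ with a prescribed end.

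Our first result does not need the Eulerian hypothesis. Write $\ex(v)=d^+(v)-d^-(v)$ for the \emph{excess} of $v$. If $G$ is strongly connected and $\pi$ is the stationary distribution of the simple random walk on $G$, let
\[
 h(G)=\Big(\sum_{v}\frac{\pi(v)}{d^+(v)}\Big)^{-1}
\]
be the corresponding harmonic mean of the out-degrees. In an Eulerian digraph $\pi(v)$ is proportional to $d^+(v)$, so $h(G)=d$.

\begin{theorem}\label{thm:long}
Let $G$ be a digraph with $m\ge1$ edges.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ has a path of length at least $m/\sum_v\max\{1,\ex(v)\}$.
\item If $G$ is strongly connected, then it has a path of length at least $h(G)$.
\item If $G$ is strongly connected, then every vertex is the last vertex of a path of length at least $h(G)/2$.
\end{enumerate}
\end{theorem}

Each of (a) and (b) contains the path case of~\cite{MV26,RS26}, and both are tight for complete digraphs. For connected Eulerian digraphs, (c) raises the constant of Bai and Wu for paths with a prescribed end to $1/2$. We will see that $1/2$ is optimal for strongly connected digraphs.

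The bound of~\cite{KLM21} comes from a stronger statement: every $n$-vertex Eulerian digraph decomposes into at most $n(\log d+1)$ paths. It builds on the decomposition into $O(n\log\Delta)$ cycles, where $\Delta$ is the maximum degree, due to Knierim, Larcher, Martinsson and Noever~\cite{KLMN21}. Repeatedly deleting the long paths of~\cite{MV26,RS26} still loses a logarithmic factor, and the decompositions in~\cite{BW26} are fractional. We show that the loss can be made additive in the edge multiplicities, separately at each vertex. Let $\mu(v)$ be the largest multiplicity of an edge leaving $v$, with $\mu(v)=0$ if there is none.

\begin{theorem}\label{thm:multi}
Let $0<\eps\le1$. Every $n$-vertex multidigraph has a decomposition into paths in which the number of paths starting at each vertex $v$ is at most
\[
 \max\big\{\ex(v),\ (1+\eps)\mu(v)+11\eps^{-1}\log n\big\}.
\]
\end{theorem}

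In particular, an Eulerian multidigraph with multiplicities at most $\mu$ decomposes into $(1+o(1))\mu n$ paths when $\mu/\log n\to\infty$. This is asymptotically tight for the $\mu$-fold complete digraph. Our main result reaches the same optimal constant for dense digraphs without parallel edges.

\begin{theorem}\label{thm:main}
For every $\alpha>0$ there is $c>0$ such that, for all sufficiently large $n$, every $n$-vertex Eulerian digraph of minimum degree at least $\alpha n$ decomposes into at most $n+n^{1-c}$ paths.
\end{theorem}

A disjoint union of complete digraphs of order at least two needs $n$ paths, so the leading term is best possible for every $\alpha<1$. The undirected counterpart, with $n/2+o(n)$ paths, is due to Gir\~ao, Granet, K\"uhn and Osthus~\cite{GGKO21}.

Some degree condition is necessary, as disjoint complete digraphs of order three need $4n/3$ paths. We expect that $n+o(n)$ paths suffice whenever the minimum degree tends to infinity, but we have not proved this. We also leave open whether the factor $1/2$ in Theorem~\ref{thm:long}(c) can be removed asymptotically for Eulerian digraphs, and the conjecture of~\cite{MV26} that an Eulerian digraph without opposite edges has a path of length $2d$.

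Theorem~\ref{thm:multi} combines the path removal scheme of~\cite{KLM21} with the standard method of multiplicative weights. Parts (a) and (b) of Theorem~\ref{thm:long} follow from it by scaling. For Theorem~\ref{thm:main} we split the digraph into robustly connected classes, in the spirit of~\cite{KLOS15}. We cover each class by linear forests using Alon's labelling trick~\cite{Alon88}, and join these up through reserved edges, as in~\cite{GGKO21}. The leftover is confined to a small vertex set, an idea from iterative absorption~\cite{BKLO16}. The edges between classes, though few, may need $\Omega(n)$ paths on their own. They must therefore share paths with the forests, and Theorem~\ref{thm:multi} makes this possible.

\section{Proofs}

\subsection{Decomposing multidigraphs}

We use the heavy path theorem of Bollob\'as and Scott~\cite{BS96}, in the form given by the depth-first search proof of~\cite{KLM21}. We write $w^+(u)$ for the total weight of the edges leaving $u$.

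\begin{lemma}\label{lem:dfs}
Let $K$ be a strongly connected digraph on at least two vertices with non-negative edge weights $w$, and let $r\in V(K)$. There are a vertex $u\ne r$ and a $u$--$r$ path $P$ such that every out-neighbour $z$ of $u$ lies on $P$, and the edge of $P$ entering $z$ has weight at least $w(uz)$. In particular, $w(P)\ge w^+(u)$.
\end{lemma}

\begin{proof}
Run a depth-first search from $r$ against the direction of the edges, always using a heaviest edge that comes from an undiscovered vertex. Let $u$ be the vertex discovered last, and let $P$ be its path to $r$ in the search tree. The search cannot backtrack from an out-neighbour $z$ of $u$ while $u$ is undiscovered, so $z$ lies on $P$. When the edge of $P$ entering $z$ was chosen, $uz$ was a candidate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Assume $n\ge2$ and put $\delta=\eps/3$. We delete paths one at a time until no cycle is left. The quantities $\mu$ and $\ex$ refer to the original multidigraph. Let $x(vz)$ be the current multiplicity of $vz$, and let $s(v)$ be the number of deleted paths that start at $v$. Give each pair $vz$ lying on a cycle of the current multidigraph the weight
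\[
 w(vz)=(1+\delta)^{s(v)}(1-\delta)^{\mu(v)-x(vz)},
\]
and give all other pairs weight zero. Let $\Phi$ be the total weight, with each pair counted once. Initially $\Phi\le n^2$.

Let $K$ be a current strong component with at least two vertices. No edge leaves the set of vertices reachable from $K$, so one of these vertices has current excess at most $0$. Let $Q$ be a shortest path from $K$ to such a vertex, possibly of length zero, and let $r$ be its first vertex. Apply Lemma~\ref{lem:dfs} to $K$, ignoring multiplicities, to obtain $u$ and $P$. We delete the path $PQ$.

Lowering the multiplicities reduces $\Phi$ by at least $\delta w(P)\ge\delta w^+(u)$. Raising $s(u)$ then increases $\Phi$ by at most $\delta w^+(u)$. Hence $\Phi\le n^2$ throughout. Just before a path starting at $v$ is deleted, $v$ lies on a cycle, so $(1+\delta)^{s(v)}(1-\delta)^{\mu(v)}\le n^2$. As $\log(1+\delta)\ge\delta/(1+\delta)$ and $-\log(1-\delta)\le\delta(1+\delta)$, it follows that at all times
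\begin{equation}\label{eq:starts}
 s(v)\le(1+\delta)^2\mu(v)+\frac{2(1+\delta)}{\delta}\log n+1
 \le(1+\eps)\mu(v)+8\eps^{-1}\log n+1.
\end{equation}

Each deletion lowers the excess of the first vertex by one and leaves the last vertex with excess at most $1$. By induction, the current excess of $v$ is at most $\max\{\ex(v)-s(v),1\}$. Once the multidigraph is acyclic, we finish by deleting maximal paths. Each of these runs from a vertex of positive excess to one of negative excess. In total, then, at most $\max\{\ex(v),s(v)+1\}$ paths start at $v$, and the theorem follows from~\eqref{eq:starts}.
\end{proof}

\subsection{Long paths}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $L$ be the length of a longest path, and let $x$ be a non-negative rational edge weighting. Replace each edge $e$ by $tx(e)$ parallel copies, where $t$ clears all denominators, and apply Theorem~\ref{thm:multi}. Letting $t\to\infty$ and then $\eps\to0$, we obtain
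\[
 \sum_e x(e)\le L\sum_v\max\Big\{\max_z x(vz),\ \sum_z x(vz)-\sum_z x(zv)\Big\}.
\]
The choice $x\equiv1$ gives (a). The choice $x(vz)=\pi(v)/d^+(v)$, a circulation of total weight $1$, gives (b).

For (c), maximise $\sum_e x(e)$ over all non-negative circulations $x$ and all $y\colon V(G)\to\mathbb R_{\ge0}$ subject to $\sum_v y(v)=1$ and $x(vz)\le y(v)$ for every edge $vz$. A multiple of the circulation above shows that the optimum $\lambda$ is at least $h(G)$. Fix an optimal pair $x,y$. Linear programming duality gives real numbers $\phi(v)$ and edge weights $w\ge0$ satisfying the complementary slackness conditions
\begin{gather*}
 x(vz)>0\ \Longrightarrow\ w(vz)=1+\phi(z)-\phi(v),\\
 w(vz)>0\ \Longrightarrow\ x(vz)=y(v),\qquad
 y(v)>0\ \Longrightarrow\ w^+(v)=\lambda .
\end{gather*}
Let $K$ be a component of the digraph formed by the edges with $x>0$. It is strongly connected, and each of its vertices has out-weight $\lambda$ inside $K$. An $a$--$b$ path $P$ in $K$ has length $w(P)+\phi(a)-\phi(b)$, and a cycle $C$ in $K$ has length $w(C)$.

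Given a vertex $r$, let $Q$ be a shortest path in $G$ from $V(K)$ to $r$. Apply Lemma~\ref{lem:dfs} to $K$ and the first vertex of $Q$ to obtain $u$ and $P$. Among the out-neighbours of $u$ in $K$, let $z$ be the last on $P$, and let $z'$ be its predecessor on $P$. From $w(z'z)\ge w(uz)$ we get $\phi(z')\le\phi(u)$. The part of $P$ from $u$ to $z'$ contains all other out-neighbours of $u$, so its weight, and hence its length, is at least $\lambda-w(uz)$. Thus $PQ$ has length at least $\lambda-w(uz)+1$.

On the other hand, $uz$ lies on a cycle of $K$, whose length is at least $w(uz)$. Going round this cycle and leaving it along a shortest path to $r$ gives a path of length at least $w(uz)-1$. One of our two paths to $r$ has length at least $\lambda/2$.
\end{proof}

To see that (c) is sharp, we adapt a tree example of Spencer and of Bollob\'as and Scott (see~\cite{BS96}). Let $k\ge1$ and $\ell=\binom{k+2}{2}$. Take a complete $M$-ary tree of height $\ell$, directed away from its root $r$, and add edges from each leaf to $r$ and to its $k$ nearest ancestors. The mean time between visits of the random walk to the leaves is $2\ell/(k+1)$, so $h(G)\to2\ell$ as $M\to\infty$. A path avoiding $r$ consists of descents in the tree whose starting heights strictly increase, and all of these heights but the first are at most $k$. Such a path has at most $\ell$ vertices, so every path ending at $r$ has length at most $\ell$.

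\subsection{Dense Eulerian digraphs}

Let $G=(V,E)$ be as in Theorem~\ref{thm:main}. Throughout, $n$ is large and implicit constants may depend on $\alpha$. We write $e(S,T)$ for the number of edges from $S$ to $T$.

\begin{lemma}\label{lem:classes}
There are $c_0=c_0(\alpha)>0$, a number $\theta\in[n^{-1/1000},n^{-c_0}]$, and a partition of $V$ into a set $Z$ and at most $2/\alpha$ \emph{classes} of size at least $\alpha n/2$, such that the following hold with $\eta=\theta^{150}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|Z|\le\eta n$, and each vertex of a class $X$ has at most $\eta n$ out-neighbours and at most $\eta n$ in-neighbours outside $X$.
\item $e(S,T)\ge\theta|S||T|$ for every partition of a class into sets $S$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps_1=n^{-1/1000}$ and $\eps_{j+1}=\eps_j^{1/301}$. Take the largest $s$ for which $V$ has a partition into $s$ parts of size at least $\alpha n/2$ with at most $\eps_sn^2$ edges between different parts. Then $1\le s\le2/\alpha$. Put $\theta=\eps_{s+1}$. Let $Z$ consist of the vertices lying on more than $\sqrt{\eps_s}\,n$ edges between parts, and obtain the classes by removing $Z$ from the parts. Since $|Z|\le2\sqrt{\eps_s}\,n$ and $3\sqrt{\eps_s}\le\eta$, (i) holds. In particular, each class has at least $(\alpha-\eta)n$ vertices.

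For (ii), if $|S|<\alpha n/2$ then each vertex of $S$ has at least $\alpha n/3$ out-neighbours in $T$, which suffices. The case $|T|<\alpha n/2$ is symmetric. Otherwise, suppose that (ii) fails. At most $(\theta/4+\eta)n^2$ edges leave $S$, and equally many enter it. Making $S$ a new part therefore gives at most $(\eps_s+\theta/2+2\eta)n^2\le\eps_{s+1}n^2$ edges between parts, contradicting the choice of $s$.
\end{proof}

Fix such a partition and let $p=\lceil1/\theta\rceil$. Note that $\log n=o(1/\theta)$. We next set aside edges for making connections, and split most other edges inside the classes into \emph{linear forests}, that is, vertex-disjoint unions of paths of positive length.

\begin{lemma}\label{lem:reserve}
There are disjoint sets $W_1,\dots,W_p\subseteq V\setminus Z$, whose union $W$ has size $O(\theta^2n)$, and a set $R$ of edges inside classes, such that the following hold for each class $X$.
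\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ contains all edges of $G[X\cap W]$. Its other edges in $X$, called \emph{spokes}, have exactly one end in $W$. Each vertex lies on at most $3\theta^{20}n$ spokes.
\item For each $v\in X\setminus W$ and each $i$, at least $\alpha\theta^{23}n/2$ spokes go from $v$ to $W_i$, and at least $\alpha\theta^{23}n/2$ go from $W_i$ to $v$.
\item Let $A$ be a set of at most $\theta^7n$ vertices, and let $E'$ be an edge set with at most $\theta^7n$ edges at each vertex. For all distinct $u,v\in X\cap W$ and each $i$, there is a $u$--$v$ path of length at most $\theta^{-2}$ in $G[X\cap W]-E'$ with all inner vertices in $W_i\setminus A$.
\item $G[X]-R$ decomposes into at most $|X|+O(\theta n)$ linear forests, each avoiding some $W_i$, and a set of \emph{loose} edges. Each vertex lies on $O(\theta^{49}n)$ loose edges and is an end of $O(\theta^{49}n)$ paths of the forests in total.
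\end{enumerate}
\end{lemma}

\begin{proof}
Place the vertices outside $Z$ independently, each going into $W_i$ with probability $\theta^3$ for every $i$, and otherwise into none of these sets. Put into $R$ every edge inside a class with both ends in $W$. An edge inside a class with exactly one end in $W$ goes into $R$ independently with probability $\theta^{20}$. By Chernoff's inequality, the bound on $|W|$, (a) and (b) hold with high probability.

For (c), fix $u\in X$. Let $A_1=N^+(u)\cap X$, and let $A_{j+1}$ consist of $A_j$ and all vertices of $X$ with at least $2\theta^2n$ in-neighbours in $A_j$. With $T=X\setminus A_j$, Lemma~\ref{lem:classes}(ii) gives
\[
 \theta|A_j||T|\le|A_j||A_{j+1}\setminus A_j|+2\theta^2n|T|.
\]
As $|A_j|\ge\alpha n/2$, we get $|A_{j+1}\setminus A_j|\ge\theta|T|/2$. So each $y\in X$ has a \emph{level} $\min\{j:y\in A_j\}=O(\theta^{-1}\log n)$. Fix in advance a set $N(u,y)\subseteq X$ of at least $\theta^2n$ in-neighbours of $y$, either all of level $1$ or all of level above $1$, which have smaller level than $y$ unless $y$ has level $1$. With high probability, every such set has at least $\theta^6n$ vertices in every $W_i$.

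Now build the path backwards from $v$. At the current vertex $y$, choose $y'\in N(u,y)\cap W_i$ outside $A\cup\{u\}$ and off the path so far, with $y'y\notin E'$ and $uy'\notin E'$. Fewer than $\theta^6n$ choices are excluded. If $y'$ has level $1$, finish with the edge $uy'$. The levels decrease after the first step, so the path has length at most $\theta^{-2}$.

For (d), choose a prime $t\in[\theta^{-49},2\theta^{-49}]$ and independent uniform labels $\tau(v)\in\mathbb Z_t$. Give each edge $vz$ of $G[X]-R$ a \emph{type} $(i,j)$, where $j=\tau(z)-\tau(v)$ and $i$ is chosen uniformly subject to $v,z\notin W_i$. Condition on the placement and label of $v$. The out-edges of $v$ in $G[X]$ then behave independently, as do its in-edges. Each of these edges receives type $(i,j)$ with the same probability $\rho_i/t$, where $\rho_i\le1/(p-1)$ and $\sum_i\rho_i\le1$. So with high probability, for every $v$ and every type, the numbers of out-edges and in-edges of that type at $v$ are within $n^{2/3}$ of $\rho_id^+_{G[X]}(v)/t$ and $\rho_id^-_{G[X]}(v)/t$, respectively.

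Declare an edge $vz$ of type $(i,j)$ loose if $j=0$ or $\tau(z)=j^2$. The loose edges at a vertex have at most $3p$ types in each direction, so there are $O(n/t)$ of them. The other edges of type $(i,j)$ form a digraph $G_{ij}$ avoiding $W_i$. It is acyclic, because a cycle would visit every label. By Lemma~\ref{lem:classes}(i),
\[
 \sum_{i,j}|\ex_{G_{ij}}(v)|\le\eta n+2ptn^{2/3}+O(n/t)=O(\theta^{49}n).
\]

Let $\Delta$ be the largest in- or out-degree of $G_{ij}$. Add loops at each vertex until the larger of its two degrees is $\Delta$. By K\H{o}nig's theorem, we can colour the edges with $\Delta$ colours so that each colour enters and leaves each vertex at most once. Without the loops, the colour classes are linear forests. If $\ex_{G_{ij}}(v)\ge0$, then every colour leaves $v$, so no path ends at $v$ and exactly $\ex_{G_{ij}}(v)$ paths start there. The other case is symmetric. This proves the bound on ends. The number of forests is at most
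\[
 pt\Big(\frac{|X|}{(p-1)t}+n^{2/3}\Big)=|X|+O(\theta n).\qedhere
\]
\end{proof}

A \emph{plan} is a sequence of vertex-disjoint paths, possibly single vertices, in which the last vertex of each path and the first vertex of the next lie in a common class. We call such a pair of vertices a \emph{gap}. A plan starts where its first path starts and ends where its last path ends. We will eventually turn each plan into one path by closing its gaps.

Let $H$ be the set of edges not contained in a class, so $|H|\le2\eta n^2$. To cover $H$, we contract small groups of vertices. This leaves so few vertices that the additive error in Theorem~\ref{thm:multi} is negligible.

\begin{lemma}\label{lem:cross}
$H$ decomposes into plans, made of paths of positive length and with at most $\sqrt\eta\,n$ edges each, such that at most $|X|+O(\theta n)$ plans start in each class $X$ and $O(\theta n)$ start in $Z$. In each class, and in $Z$, as many plans end as start.
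\end{lemma}

\begin{proof}
Let $B=\lceil\theta^{-3}\rceil$ and $k=\lceil\log n\rceil$. Split the classes independently and uniformly at random into \emph{groups} of size $B$, with at most one smaller group in each class. A given group contains $k$ vertices of a fixed set of size at most $B\eta n$ with probability at most $(2B^2\eta/\alpha)^k=n^{-\omega(1)}$. So we may assume that, for any groups $A,A'$ in different classes, fewer than $k$ vertices of $A'$ have an in-neighbour in $A$, and each has fewer than $k$ of them. Thus $e(A,A')\le k^2\le B$.

Contract each group in the digraph $(V,H)$. All multiplicities are now at most $B$. The vertices of $Z$ have excess zero. The excesses of the groups of a class $X$ sum to zero and are at most $B\eta n$ in absolute value. Let $a_A$ and $b_A$ be the negative and positive parts of the excess of a group $A$, and let $T=\sum a_A=\sum b_A$, summing over the groups of $X$. If $T>0$, then by the integrality of flows we can balance these groups by adding $\lfloor a_Ab_{A'}/T\rfloor$ or $\lceil a_Ab_{A'}/T\rceil$ dummy edges from $A$ to $A'$ for all groups $A,A'\subseteq X$. Afterwards $\mu(A)\le B+a_AB\eta n/T$. Doing this in every class gives an Eulerian multidigraph with $O(\eta n^2)$ edges, in which
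\[
 \sum_{A\subseteq X}\mu(A)\le|X|+B+B\eta n\quad\text{for each class }X,
 \qquad \mu(z)\le B\quad\text{for }z\in Z.
\]

Apply Theorem~\ref{thm:multi} with $\eps=\theta$. The number of paths starting in $X$ is at most
\[
 (1+\theta)(|X|+B+B\eta n)+O\big(\theta^{-1}(n/B)\log n\big)=|X|+O(\theta n),
\]
and $O(B\eta n)$ paths start in $Z$. Cutting the paths to length at most $\sqrt\eta\,n$ adds $O(\sqrt\eta\,n)$ paths. Since the multidigraph is Eulerian, as many paths end as start at each of its vertices.

Finally, delete the dummy edges and undo the contraction. A path visits each group at most once, so its edges in $H$ form a plan. Dummy edges stay within a class, so the classes in which it starts and ends do not change. A path with no edge in $H$ starts and ends in the same class, and we discard it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the forests of Lemma~\ref{lem:reserve} and the plans of Lemma~\ref{lem:cross}. For each class $X$, add empty forests, and empty plans regarded as starting and ending in $X$. We do this so that the numbers of forests in $X$, of plans starting in $X$ and of plans ending in $X$ all equal some $N_X$ with $|X|\le N_X\le|X|+O(\theta n)$.

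\medskip\noindent\emph{Step 1: matching starts to ends.}
Match the plans ending in $X$ with those starting in $X$, so that no plan is matched with itself. For each matched pair in turn, choose a vertex of $X\cap W$ that lies on neither plan and has been chosen fewer than $\sqrt\eta\,n$ times. Add it as a one-vertex path at the end of the first plan and at the start of the second. Such a vertex exists, since $O(\sqrt\eta\,n)$ vertices are excluded, while $|X\cap W|\ge\alpha\theta^{23}n/2$ by Lemma~\ref{lem:reserve}(b).

Each plan now has $O(\sqrt\eta\,n)$ vertices, and each vertex outside $Z$ lies on $O(\sqrt\eta\,n)$ plans. Define the \emph{defect} as the sum over all vertices $v$ of the absolute difference between the numbers of plans starting and ending at $v$. Only $Z$ contributes, so the defect is $O(\theta n)$. Adding a plan, or splitting one at a gap, raises it by at most two.

\medskip\noindent\emph{Step 2: inserting the forests.}
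Assign the forests of $X$ to the plans starting in $X$ by a uniformly random bijection. Remove from each forest the edges that meet its plan, and declare them loose. A forest loses an edge at a given vertex $u$ only if its plan contains $u$ or one of the at most two neighbours of $u$ in that forest. This holds for $O(\sqrt\eta\,n)$ plans. With $k=\lceil\theta^{49}n\rceil$, the probability that at least $k$ forests lose an edge at $u$ is therefore at most
\[
 \binom{N_X}{k}\big(O(\sqrt\eta)\big)^k\le\big(O(\theta^{26})\big)^k=o(1/n).
\]
Fix bijections for which this happens at no vertex. Insert the remaining paths of positive length of each forest, in any order, directly after the first vertex of its plan.

Each vertex lies on $O(\theta^{49}n)$ loose edges. By greedy colouring, we split the loose edges into $O(\theta^{49}n)$ further plans, each a matching inside one class. Every vertex now belongs to $O(\theta^{49}n)$ gaps. Split the plans at gaps so that each has at most $\theta^{24}n$ paths, which creates $O(\theta^{25}n)$ more plans.

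The plans now contain each edge outside $R$ exactly once. Since each forest avoids some $W_i$, we can give each plan an \emph{index} $i$ such that it has $O(\theta^{24}n)$ vertices in $W_i$.

\medskip\noindent\emph{Step 3: using the spokes.}
Consider the gaps one by one. Let $(u,v)$ be a gap in a plan of index $i$. If $u\notin W$, extend the path ending at $u$ by an unused spoke to a vertex of $W_i$ that is not on the plan. If $v\notin W$, extend the next path backwards in the same way. Lemma~\ref{lem:reserve}(b) offers $\alpha\theta^{23}n/2$ spokes each time. Of these, $O(\theta^{49}n)$ are already used and $O(\theta^{24}n)$ have their other end on the plan, so the extensions exist.

A vertex $v\notin W$ is now an inner vertex of every path containing it, except where a plan starts or ends at $v$. As $G$ is Eulerian, the numbers of unused spokes entering and leaving $v$ differ by the contribution of $v$ to the defect. At each $v\notin W\cup Z$, pair as many of these spokes as possible into paths of length two through $v$. At least two spokes remain in each direction, so we can avoid pairing opposite edges. The $O(\theta n)$ unpaired spokes become plans of their own.

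Each vertex lies on at most $3\theta^{20}n$ of the new paths of length two. By greedy colouring and then splitting, we arrange these paths into $O(\theta^{10}n)$ plans of index $1$, each inside one class and with at most $\theta^{10}n$ paths.

\medskip\noindent\emph{Step 4: closing the gaps.}
We have at most $n+O(\theta n)$ plans, with defect $O(\theta n)$. The unused edges are exactly those of the digraphs $G[X\cap W]$, and both vertices of every gap lie in $W$. Each vertex belongs to $O(\theta^{20}n)$ gaps. A plan of index $i$ has $O(\theta^{10}n)$ gaps and $O(\theta^{10}n)$ vertices in $W_i$.

Close the gaps one by one using Lemma~\ref{lem:reserve}(c), with $i$ the index of the plan. Let $E'$ consist of the edges of the earlier connecting paths. Let $A$ consist of the vertices of $W_i$ currently on the plan, together with all inner vertices of at least $\theta^{10}n$ earlier connecting paths. Then $E'$ has $O(\theta^{10}n)$ edges at each vertex, and
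\[
 |A|=O\Big(\theta^{-2}\cdot\theta^{10}n+\frac{\theta^{-2}\cdot\theta^{20}n^2}{\theta^{10}n}\Big)=O(\theta^8n).
\]
So the lemma applies every time, and the plans become edge-disjoint paths.

The remaining edges form a digraph on $W$ in which the absolute values of the excesses sum to the defect. By Theorem~\ref{thm:multi} with $\eps=1$, it decomposes into $O(\theta n+|W|\log n)=O(\theta n)$ paths. Altogether we have used at most $n+O(\theta n)\le n+n^{1-c_0/2}$ paths.
\end{proof}

\end{document}
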